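\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
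\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
\LARGE\textbf{Total mean curvature of Lipschitz surfaces\\ and the cost of creases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the relaxation of the total absolute mean curvature, with respect to varifold convergence, at every closed Lipschitz surface in $\R^3$. The approximating surfaces may be immersed and of arbitrary topology. The relaxed energy is finite exactly when the first variation is finite. It exceeds the total first variation by the integral of $\te-2\sin(\te/2)$ along a rectifiable set of creases, where $\te$ is the exterior dihedral angle. In particular a Lavrentiev gap between smooth surfaces and varifolds occurs if and only if the creases have positive length. We also show that for a wedge of multiplicity $q$ the gap per sheet vanishes as $q\to\infty$.
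\end{abstract}

\noindent\textbf{MSC Codes:} 49J45, 49Q15, 53A05.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X:\Si\to\R^3$ be a smooth immersion of a surface and let $H=\Delta_\Si X$ be its mean curvature vector, so that $|H|=2$ on the unit sphere. The total absolute mean curvature of $\Si$ is
\[
\MM(\Si):=\int_\Si|H|\,d\sigma,
\]
where $\sigma$ is the area measure. We want to know which value this functional assigns to a surface that is not smooth. By a \emph{closed Lipschitz surface} $S$ we mean the boundary of a bounded open set that, near each boundary point and in suitable orthonormal coordinates, is the subgraph of a Lipschitz function. We write $V_S$ for the multiplicity one varifold of $S$ and we consider the relaxed energy
\begin{equation}\label{relax}
\overline\MM(S):=\inf\Big\{\liminf_j\MM(\Si_j)\ :\ \Si_j\text{ smooth, closed, immersed},\ \Si_j\to V_S\text{ as varifolds}\Big\}.
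\end{equation}

The relaxation of curvature energies was studied for plane curves in \cite{BDP}. For the integrals $\int|H|^p$ in higher dimension, lower semicontinuity at smooth limits is the subject of \cite{AM}, \cite{Sc} and \cite{LM}, and the locality of the mean curvature on which it rests was proved in full generality in \cite{Me}. These works rely on the semicontinuity of the first variation \cite{Al}, which in our case gives
\begin{equation}\label{trivial}
\overline\MM(S)\ge\|\de V_S\|(\R^3).
\end{equation}
The exponent $p=1$ is special because edges have finite energy. An edge of a polyhedron with length $\ell$ and exterior dihedral angle $\te$ contributes $2\sin(\te/2)\,\ell$ to the right hand side of \eqref{trivial}, while rounding it costs $\te\ell$. Both expressions are used as discrete mean curvatures \cite{Su}. It is not clear a priori which one, if either, is selected by \eqref{relax}. Indeed $\MM$ controls neither the second fundamental form nor the genus, so a competitor may replace the edge by a fine pattern of almost minimal handles.

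The closest results that we know are the recent sharp estimates for the diameter and the mean width in terms of $\MM$, due to Topping \cite{To} for embedded surfaces and to Miura \cite{Mi} for immersed ones. Since the mean width estimate is an equality for convex surfaces, it determines $\overline\MM(S)$ when $S$ is convex. In this paper we determine $\overline\MM(S)$ for every closed Lipschitz surface. We do not assume that $S$ is piecewise smooth, nor that its normal has bounded variation.

For $\te\in(0,\pi)$ consider the wedge
\[
W_\te:=\{x\in\R^3:\ x_3=-\tan(\te/2)\,|x_2|\}.
\]
We say that $x\in S$ is a \emph{crease point} with angle $\te(x)$ if the surfaces $(S-x)/r$ converge as varifolds, for $r\to0$, to a rotated copy of $W_{\te(x)}$ with multiplicity one. The set of crease points is denoted by $J_S$. A \emph{smooth approximation} of a varifold $V$ is a sequence of smooth proper immersions $X_j:\Si_j\to\R^3$ of surfaces without boundary whose varifolds converge to $V$. To such a sequence we associate the measures $\la_j:=(X_j)_\#(|H_j|\,\sigma_j)$.

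\begin{thmA}
Let $S\subset\R^3$ be a closed Lipschitz surface. If $\|\de V_S\|(\R^3)=\infty$ then $\overline\MM(S)=\infty$. Otherwise the following statements hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The set $J_S$ is countably $\HH^1$-rectifiable and $\|\de V_S\|\res J_S=2\sin(\te/2)\,\HH^1\res J_S$.
\item If $\la$ is a weak$^*$ limit of the measures $\la_j$ of a smooth approximation of $V_S$, then
\[
\la\ \ge\ \la_S:=\|\de V_S\|\res(S\sm J_S)+\te\,\HH^1\res J_S .
\]
\item There is a smooth approximation of $V_S$ by closed embedded surfaces with $\MM(\Si_j)\to\la_S(\R^3)$.
\end{enumerate}
Consequently
\[
\overline\MM(S)=\|\de V_S\|(\R^3)+\int_{J_S}\Big(\te-2\sin\frac\te2\Big)\,d\HH^1 .
\]
\end{thmA}

\noindent Thus \eqref{trivial} is an equality, with finite values, precisely when the first variation is finite and $\HH^1(J_S)=0$. For a polyhedral Lipschitz surface, convex or not, $\overline\MM$ is the sum of $\te\ell$ over the edges.

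Handles do lower the energy when several sheets are present. For an integer $q\ge1$ let $c_q(\te)$ be the infimum of the numbers $c$ such that $W_\te$, counted with multiplicity $q$, has a smooth approximation whose measures $\la_j$ converge to $c$ times the length measure on the edge.

\begin{thmB}
For every $\te\in(0,\pi)$ we have $c_1(\te)=\te$, while for every $q\ge1$
\[
2q\sin\frac\te2\ \le\ c_q(\te)\ \le\ 2q\sin\frac\te2+15\,q^{1/3}.
\]
In particular $c_q(\te)<q\,c_1(\te)$ if $q$ is large.
\end{thmB}

\noindent Section 1 contains the conservation laws of the minimal surface equation and two estimates for mollified graphs. These are a commutator bound in the manner of Constantin, E and Titi \cite{CET}, and a translation estimate of the kind used for the eikonal equation in \cite{GL}. In Section 2 we prove item (i) of Theorem A. We follow the blow-up scheme for entropy productions of De Lellis, Otto and Westdickenberg (\cite{DO}, \cite{DOW}), with a rigidity lemma based on the powers of the Gauss map; products of holomorphic functions and blow-ups are also the tools of Mattila's work \cite{Ma} on analytic capacity. In Section 3 we obtain item (ii) by localizing the inequality of Topping and Miura through a reflection. Item (iii) is proved in Section 4, and Theorem B is proved in Section 5 by means of Karcher's saddle towers \cite{Ka}. The results that we quote are stated in the Appendix.

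\section{Basic Properties}

In this section and in the next one we work in a single chart. We fix an open set $\omega\subset\R^2$ and a function $u:\omega\to\R$ with Lipschitz constant $L$. We call $S$ its graph and we set $f:=\nabla u$. For $p\in\R^2$ let
\[
w(p):=\sqrt{1+|p|^2},\qquad A(p):=\frac p{w(p)} .
\]
The map $A$ is $1$-Lipschitz, $|A|<1$, and there is $c=c(L)>0$ such that
\begin{equation}\label{mono}
(A(p)-A(p'))\cdot(p-p')\ge c\,|p-p'|^2\qquad\text{for }|p|,|p'|\le L .
\end{equation}
Let $T(p)$ be the $3\times2$ matrix with rows $T_k=w\,e_k-p_kA$ for $k=1,2$, and $T_3=A$. For a compactly supported vector field $Y$ on $\omega\times\R$ we have
\[
\de V_S(Y)=\sum_{k=1}^3\int_\omega T_k(f)\cdot\nabla\big[Y_k(x,u(x))\big]\,dx .
\]
We assume that $\de V_S$ is a Radon measure. Then so are $\dv T(f)$ and its third component
\[
\mu:=\dv A(f),
\]
and $\|\de V_S\|$ is the lift of $|\dv T(f)|$ to $S$. We identify sets and measures on $S$ with their projections on $\omega$ when no confusion can arise. If $v$ is smooth, then
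\begin{equation}\label{divT}
\dv T(\nabla v)=(-\nabla v,1)\,\dv A(\nabla v),
\end{equation}
and $|\dv T(\nabla v)|\,dx$ is the projection of the measure $|H|\,\sigma$ of the graph of $v$.

\begin{defn}
An \emph{entropy} is a smooth map $\Phi:\R^2\to\C^2$ for which there is a smooth function $m_\Phi$ such that $\dv\Phi(\nabla v)=m_\Phi(\nabla v)\,\dv A(\nabla v)$ for every smooth $v$. We identify $\Phi$ with the form $\Phi_1dx_2-\Phi_2dx_1$, so that the divergence becomes the exterior derivative.
\end{defn}

\noindent By \eqref{divT} the rows of $T$ are entropies. We need one more, which comes from the Weierstrass representation. Writing $z=x_1+ix_2$ and $p=p_1+ip_2$, we define
\begin{equation}\label{eta}
g(p):=\frac{\bar p}{1+w},\qquad \eta_k(p):=g^k\,\frac{(1+w)^2}{2w}\,\big(dz+\bar g^2\,d\bar z\big),\quad k=0,1,2,3 .
\end{equation}
Observe that $g$ is a homeomorphism of $\R^2$ onto the open unit disc.

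\begin{lemma}\label{lementropies}
The forms $\eta_0,\dots,\eta_3$ are entropies, and $d\eta_1(\nabla v)=i\dv A(\nabla v)$ for every Lipschitz function $v$.
\end{lemma}

\begin{proof}
Let $\varpi=p_1dx_1+p_2dx_2$, so that $\varpi(\nabla v)=dv$. The forms associated with the rows of $T$ are
\[
t_1=\frac{dx_2+p_2\varpi}w,\qquad t_2=-\frac{dx_1+p_1\varpi}w,\qquad t_3=\frac{p_1dx_2-p_2dx_1}w .
\]
Using $|p|^2=(w-1)(w+1)$ one computes
\[
\eta_0=dz-t_2+it_1,\qquad\eta_1=\varpi+it_3,\qquad\eta_2=\bar\eta_0-2\,d\bar z .
\]
This proves the claims for $k\le2$. Along a smooth $v$ we have $dg\wedge\eta_0=d\eta_1-g\,d\eta_0$, and hence $d\eta_3=3g^2d\eta_1-2g^3d\eta_0$.
\end{proof}

\noindent For $x\in\omega$ and $r>0$ we introduce the rescalings
\[
u_{x,r}(y):=\frac{u(x+ry)-u(x)}r,\qquad\nu_{x,r}(E):=\frac{|\mu|(x+rE)}r .
\]

\begin{lemma}[Compactness]\label{lemcompact}
Let $r_j\to0$ and suppose that the measures $\nu_{x,r_j}$ are locally bounded. Then a subsequence of $u_{x,r_j}$ converges locally uniformly and in $W^{1,2}_{loc}(\R^2)$ to an $L$-Lipschitz function $v$. If $\nu_{x,r_j}\to0$, then $v$ is linear.
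\end{lemma}

\begin{proof}
We may assume that $u_j:=u_{x,r_j}\to v$ locally uniformly. The measures $\mu_j=\dv A(\nabla u_j)$ satisfy $|\mu_j|=\nu_{x,r_j}$. For $0\le\chi\in C^\infty_c(\R^2)$, inequality \eqref{mono} gives
\[
c\int\chi|\nabla u_j-\nabla v|^2\le-\int\chi\,(u_j-v)\,d\mu_j-\int(u_j-v)\,A(\nabla u_j)\cdot\nabla\chi-\int\chi\,A(\nabla v)\cdot\nabla(u_j-v),
\]
and the three terms tend to zero. If $\mu_j\to0$, then $v$ is an entire Lipschitz weak solution of the minimal surface equation. It is therefore smooth, and it is linear by Bernstein's theorem.
\end{proof}

\noindent Fix a nonnegative radial mollifier $\rho$ supported in the unit disc, and write $u_\ep=u*\rho_\ep$, $f_\ep=f*\rho_\ep$. The error produced by mollification is measured by
\[
e_\ep(x):=\frac1{\ep^3}\int_{|h|<\ep}|f(x+h)-f(x)|^2\,dh,\qquad
s_\ep(x):=\frac1\ep\sup_{|h|\le\ep}|u(x+h)+u(x-h)-2u(x)| .
\]
Clearly $s_\ep\le2L$, and by Lemma \ref{lemcompact}
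\begin{equation}\label{szero}
\lim_{r\to0}\frac{|\mu|(B_r(x))}r=0\qquad\Longrightarrow\qquad\lim_{\ep\to0}s_\ep(x)=0 .
\end{equation}

\begin{lemma}\label{lemcomm}
For every smooth $\Phi:\R^2\to\C^2$ there is $C=C(\Phi,L,\rho)$ such that
\begin{equation}\label{comm}
\big|\dv\Phi(f_\ep)-\dv\big(\Phi(f)*\rho_\ep\big)\big|\le C\,e_\ep\qquad\text{almost everywhere.}
\end{equation}
Moreover, let $\chi:\omega\to[0,1]$ be Lipschitz and let $K\subset\omega$ be a compact set containing the $2\ep$-neighborhood of $\supp\chi$. Then, with $C=C(L)$,
\begin{equation}\label{transl}
\int\chi^2e_\ep\,dx\le C\int\chi^2s_\ep\,d|\mu|+C\ep\Big(\|\nabla\chi\|_\infty|\mu|(K)+\int|\nabla\chi|^2dx\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=f_\ep(x)$. Since $\int\nabla\rho_\ep=0$, at the point $x$ we have
\[
\dv\big(\Phi(f)*\rho_\ep\big)-\dv\Phi(f_\ep)=\int\big[\Phi(f(y))-\Phi(p)-D\Phi(p)(f(y)-p)\big]\cdot\nabla\rho_\ep(x-y)\,dy .
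\]
This is bounded by $C\ep^{-3}\int_{B_\ep(x)}|f-p|^2$. As $|p-f(x)|^2\le C\ep\,e_\ep(x)$, we get \eqref{comm}.

Now let $|h|<\ep$, denote by $D_h$ the increment in the direction $h$, and set $\psi=\chi^2D_hu$. By \eqref{mono},
\[
c\int\chi^2|D_hf|^2\le\int\chi^2D_h(A(f))\cdot\nabla D_hu=\int\big(\psi(x)-\psi(x-h)\big)\,d\mu-2\int\chi\,D_hu\ \nabla\chi\cdot D_h(A(f)).
\]
In the first term on the right, $|\psi(x)-\psi(x-h)|\le\ep\chi^2s_\ep+2L\ep^2\|\nabla\chi\|_\infty$. The second term is at most $\frac c2\int\chi^2|D_hf|^2+C\ep^2\int|\nabla\chi|^2$. Absorbing and integrating in $h$ we obtain \eqref{transl}.
\end{proof}

\begin{cor}\label{corprod}
As $\ep\to0$ the measures $e_\ep\,dx$ are locally bounded, and each of their weak$^*$ limits is at most $C(L)|\mu|$. For every entropy $\Phi$, the distribution $\dv\Phi(f)$ is a measure with $|\dv\Phi(f)|\le C|\mu|$. In particular $|\mu|\le|\dv T(f)|\le C|\mu|$.
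\end{cor}

\begin{proof}
The first claim follows from \eqref{transl}. Applying \eqref{comm} to $\Phi$ and then to $A$, we find
\[
\big|\dv(\Phi(f)*\rho_\ep)\big|\le|m_\Phi(f_\ep)|\,|\dv A(f_\ep)|+Ce_\ep\le C\,|\mu|*\rho_\ep+Ce_\ep,
\]
and we let $\ep\to0$.
\end{proof}

\section{Structure of the creases}

Here we prove item (i) of Theorem A. At a typical point the four measures $d\eta_k(f)$ become proportional after blow-up, and the next lemma describes this situation.

\begin{lemma}[Rigidity]\label{lemrigid}
Let $\al_0,\dots,\al_3\in\C$ with $|\al_1|=1$. Suppose that $v:\R^2\to\R$ is Lipschitz, that $\nu\ne0$ is a nonnegative Radon measure, and that
\[
d\eta_k(\nabla v)=\al_k\,\nu,\qquad k=0,1,2,3 .
\]
Then there is a line $\ell$ such that $\nabla v$ is equal to two different constants $a$, $b$ on the two sides of $\ell$, and $\nu=\vartheta\,\HH^1\res\ell$. The pair $\{a,b\}$, the direction of $\ell$, the number $\vartheta>0$, and whether $v$ is convex or concave, depend only on $\al_0,\dots,\al_3$.
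\end{lemma}

\begin{proof}
Choose a nonzero polynomial $Q(\xi)=q_0+q_1\xi+q_2\xi^2$, depending only on the $\al_k$, such that
\[
\sum_{k=0}^2q_k\al_k=\sum_{k=0}^2q_k\al_{k+1}=0 .
\]
Write $g$ and $\eta_0$ for $g(\nabla v)$ and $\eta_0(\nabla v)$. The bounded forms $Q(g)\eta_0$ and $gQ(g)\eta_0$ are closed, so they are the differentials of Lipschitz functions $\Psi_0,\Psi_1:\C\to\C$. By \eqref{eta} both functions solve the Beltrami equation $\pa_{\bar z}\Psi=\bar g^2\,\pa_z\Psi$, and $\|g\|_\infty<1$. By Theorem \ref{thmstoilow}, $\Psi_i=h_i\circ\phi$ with the same quasiconformal map $\phi$ and with $h_0$, $h_1$ entire. Hence
\[
h_1'\circ\phi=g\cdot(h_0'\circ\phi)\qquad\text{almost everywhere},
\]
and so $|h_1'|\le|h_0'|$ on $\C$. If $h_0'\not\equiv0$, then $h_1'/h_0'$ is constant by Liouville's theorem. Then $g$ is constant and $d\eta_1(\nabla v)=0$, which contradicts $\nu\ne0$. Therefore $h_0'\equiv0$, that is, $Q(g)=0$ almost everywhere.

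Since $\nabla v$ is not constant, it takes exactly two values $a$ and $b$, and $g(a)$, $g(b)$ are the roots of $Q$. Let $n=(a-b)/|a-b|$. The derivative of $v$ orthogonal to $n$ is constant, so the indicator function of $\{\nabla v=a\}$ has the form $\iota(x\cdot n)$. By Lemma \ref{lementropies},
\[
i\,(A(a)-A(b))\cdot n\ \ \iota'(x\cdot n)=\al_1\nu .
\]
Thus $\iota$ is monotone and has a single jump. We conclude that $\nu=\vartheta\HH^1\res\ell$, where $\ell\perp n$ and $\vartheta=(A(a)-A(b))\cdot n$. Finally $v$ is convex if $\al_1=i$ and concave if $\al_1=-i$.
\end{proof}

\noindent Let $J^+$ be the set of the points $x\in\omega$ with $\limsup_{r\to0}|\mu|(B_r(x))/r>0$. We call \emph{wedge function} a continuous function on $\R^2$ that is linear on each side of a line through the origin, and is not linear.

\begin{prop}\label{propblowup}
For $|\mu|$-almost every $x\in J^+$ there are a wedge function $v_x$, with singular line $\ell_x$, and a number $\vartheta(x)>0$ such that, as $r\to0$,
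\[
u_{x,r}\to v_x\quad\text{in }W^{1,2}_{loc}(\R^2),\qquad\nu_{x,r}\overset{*}{\rightharpoonup}\vartheta(x)\,\HH^1\res\ell_x .
\]
\end{prop}

\begin{proof}
By Corollary \ref{corprod} the measures $d\eta_k(f)$ have bounded densities with respect to $|\mu|$, and for $k=1$ the density has modulus one. Let $x\in J^+$ be a Lebesgue point of the four densities with respect to $|\mu|$, and let $\al_0,\dots,\al_3$ be their values at $x$. Since $|A|<1$ we have $|\mu(B_r(x))|\le2\pi r$. Also $|\mu(B_r(x))|=(1+o(1))\,|\mu|(B_r(x))$ by the choice of $x$. So the measures $\nu_r:=\nu_{x,r}$ are locally bounded as $r\to0$.

If $r_j\to0$, along a subsequence $\nu_{r_j}\overset{*}{\rightharpoonup}\nu$ and $u_{x,r_j}\to v$ as in Lemma \ref{lemcompact}. The strong convergence of the gradients gives $d\eta_k(\nabla v)=\al_k\nu$. By Lemma \ref{lemrigid}, either $\nu=0$ or $\nu=\vartheta\HH^1\res\ell$, where $\vartheta$ and the direction of $\ell$ do not depend on the sequence. It is enough to prove that $\nu$ is never zero and that $\ell$ always contains the origin, because then $\nu$ and $v$ are uniquely determined.

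Consider the continuous function $\varphi(r):=\int(1-|y|)_+\,d\nu_r(y)$. Let $\kappa(d)$ be the value of the same integral for $\vartheta\HH^1\res\ell$ when $\dist(0,\ell)=d$. Then $\kappa(0)=\vartheta$, and $\kappa$ is strictly decreasing on $[0,1]$ and zero afterwards. If $\nu_{r_j}$ converges to the measure of a line at distance $d$, then
\begin{equation}\label{zoom}
\varphi(R_jr_j)\to\kappa(d/R)\qquad\text{whenever }R_j\to R\in(0,\infty).
\end{equation}
Since $x\in J^+$, some limit $\nu$ is not zero, and \eqref{zoom} yields $\limsup_{r\to0}\varphi(r)=\vartheta$.

Assume by contradiction that $\varphi(r_j)\to t'<\vartheta$ for some $r_j\to0$, and fix $t\in(t',\vartheta)$. Let $r_j'$ be the largest radius below $r_j$ with $\varphi(r'_j)=t$, so that $\varphi<t$ on $(r_j',r_j]$. Along a subsequence $\nu_{r'_j}$ converges to the measure of a line at a distance $d\in(0,1)$ with $\kappa(d)=t$, and $r_j/r_j'\to R\in[1,\infty]$. If $R<\infty$, then \eqref{zoom} gives $t'=\kappa(d/R)\ge t$. If $R=\infty$, then $t\ge\lim_j\varphi(2r'_j)=\kappa(d/2)>t$. Both cases are impossible, so $\varphi(r)\to\vartheta$, as we wanted.
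\end{proof}

\begin{proof}[Proof of item (i) of Theorem A]
The statement is local, so we argue in a chart. At $|\mu|$-almost every point of $J^+$, the measures $|\mu|$ and $|\mu|\res J^+$ have the same blow-ups. By Proposition \ref{propblowup} and Theorem \ref{thmrect}, $|\mu|\res J^+$ is a rectifiable measure with density $\vartheta$. Moreover $|\mu|$-negligible subsets of $J^+$ are $\HH^1$-negligible, again by Theorem \ref{thmrect}. Hence $J^+$ is countably $\HH^1$-rectifiable and $|\mu|\res J^+=\vartheta\HH^1\res J^+$.

The points given by Proposition \ref{propblowup} are crease points. Conversely, at a crease point $\|\de V_S\|$ has positive lower one-dimensional density, by the semicontinuity of the first variation. Such a point belongs to $J^+$ by Corollary \ref{corprod}. So $J_S$ and $J^+$ coincide up to a set that is negligible for $\HH^1$ and for $|\mu|$.

Finally, at $|\mu|$-almost every point the density of $\dv T(f)$ with respect to $|\mu|$ has a Lebesgue point. There the blow-ups of $\|\de V_S\|$ converge to the total first variation of the tangent wedge. This is $2\sin(\te/2)$ times the length measure on its edge, because $2\sin(\te/2)$ is the norm of the sum of the two conormals.
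\end{proof}

\begin{remark}\label{remzero}
By \eqref{szero} and the previous proof, $s_\ep\to0$ at $|\mu|$-almost every point of $\omega\sm J_S$.
\end{remark}

\section{The lower bound}

We now prove item (ii) of Theorem A. The idea is to cut an approximation of the wedge with a horizontal plane and to add its mirror image. The result is close to a long prism over a rhombus. Two of its four edges are produced by the reflection, and their cost is known from the varifold convergence. The inequality of Topping and Miura then bounds the cost of the other two.

\begin{lemma}\label{lemwedge}
For every $\te\in(0,\pi)$ there is $C_0=C_0(\te)$ such that every smooth approximation of $W_\te$ satisfies
\[
\liminf_j\la_j(B_{\ell+C_0})\ge2\te\ell-C_0\qquad\text{for all }\ell\ge1 .
\]
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $\te$. Let $k=\tan(\te/2)$. Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta(1)>3$, and define
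\[
\psi(x):=\zeta(|x_1|-\ell)+x_2^2+\zeta(x_3).
\]
If $C_0$ is large, the compact set $\{\psi\le3,\ x_3\ge-k\}$ is contained in $B:=B_{\ell+C_0}$. Passing to a subsequence, we may assume that $\la_j(B)$ converges to a finite limit. We regard functions on $\R^3$ as functions on $\Si_j$, and we set $\al:=\arccos|\nabla^{\Si_j}x_3|$. This is a continuous function of the tangent plane, and on $W_\te$ it equals $(\pi-\te)/2$.

\emph{Choice of the cuts.} On $W_\te\cap\{x_3\ge-k/2\}$ we have $|x_2|\le1/2$. So the part of this set where $1\le\psi\le2$ lies in $\{\ell\le|x_1|\le\ell+1\}$ and has area at most $C$. By the coarea formula, Sard's theorem and the varifold convergence, for large $j$ there is a regular value $t_j\in(1,2)$ of $\psi$ on $\Si_j$ with
\begin{equation}\label{cut1}
\operatorname{length}\big(\Si_j\cap\{\psi=t_j,\ x_3\ge-k/2\}\big)\le C .
\end{equation}
We argue in the same way with the integral of $\al\,|\nabla^{\Si_j}x_3|$ over the compact set $\{\psi\le2,\ -k/2\le x_3\le-k/4\}$. In this set each level curve of $x_3$ on $W_\te$ has length at most $2(2\ell+2)$. We find a level $z_j\in(-k/2,-k/4)$, regular for $x_3$ both on $\Si_j$ and on the curve $\{\psi=t_j\}$, such that
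\begin{equation}\label{cut2}
\int_{\Gamma_j}\al\,ds\le(\pi-\te)(2\ell+2)+o(1),\qquad\Gamma_j:=\Si_j\cap\{x_3=z_j,\ \psi\le t_j\}.
\end{equation}
Let $D_j:=\Si_j\cap\{\psi\le t_j,\ x_3\ge z_j\}$, which is a compact surface with corners, and let $I_j:=x_1(D_j)\subset\R$.

\emph{The projection $I_j$ is large.} We claim that
\begin{equation}\label{proj}
\liminf_j|I_j|\ge2\ell .
\end{equation}
Take a smooth function $b=b(x_2,x_3)\ge0$ with compact support in $\{|x_2|<1,\ -k/4<x_3<0\}$, not identically zero on $W_\te$. Let $\beta_j$ be the measure on $(-\ell,\ell)$ obtained as the image of $b\,|\nabla^{\Si_j}x_1|^2\sigma_j$ under $x_1$. It is concentrated on $I_j$, and it converges weakly to a positive constant multiple of the Lebesgue measure. For $\xi\in C_c^\infty(-\ell,\ell)$, the first variation formula for the field $\xi(x_1)\,b\,e_1$ gives
\[
\Big|\int\xi'\,d\beta_j\Big|\le\|\xi\|_\infty\int_{\Si_j\cap B}\big(b\,|H_j|+|\nabla b|\big)\,d\sigma_j .
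\]
So the $\beta_j$ are functions, bounded in $BV(-\ell,\ell)$. They converge in $L^1$ to a positive constant, and \eqref{proj} follows.

\emph{Reflection.} We join $D_j$ along $\Gamma_j$ to its mirror image in the plane $\{x_3=z_j\}$, and we round the junction by Lemma \ref{lemround}. We obtain a compact immersed surface $\widetilde D_j$ with smooth boundary. By \eqref{cut1} its boundary has length at most $C$, and
\[
\MM(\widetilde D_j)\le2\la_j(B)+2\int_{\Gamma_j}\al\,ds+o(1).
\]
The diameters of the finitely many components of $D_j$ add up to at least $|I_j|$. If the rounding is fine enough, the same holds for $\widetilde D_j$ up to $o(1)$. We apply Theorem \ref{thmmiura} to each component and we sum. By \eqref{cut2} and \eqref{proj},
\[
4\pi\ell\le2\lim_j\la_j(B)+2(\pi-\te)(2\ell+2)+C .
\]
This is the claim, provided that $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of item (ii) of Theorem A]
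We may assume that $\la_j\overset{*}{\rightharpoonup}\la$. The semicontinuity of the first variation gives $\la\ge\|\de V_S\|$. So we only have to prove that $\la\ge\te\,\HH^1\res J_S$.

Let $x\in J_S$, $r_i\to0$ and $\ell\ge1$, and let $C_0=C_0(\te(x))$. The dilations of $S$ about $x$ by the factors $(\ell+C_0)/r_i$ converge, up to a rigid motion, to $W_{\te(x)}$. If $j_i\to\infty$ fast enough, the same dilations of $\Si_{j_i}$ form a smooth approximation of this wedge, and $\la_{j_i}(B_{r_i}(x))\le\la(\overline B_{r_i}(x))+o(r_i)$. Lemma \ref{lemwedge} gives
\[
\liminf_i\frac{\la(\overline B_{r_i}(x))}{r_i}\ge\frac{2\te(x)\ell-C_0}{\ell+C_0}.
\]
Letting $\ell\to\infty$ we get $\liminf_{r\to0}\la(\overline B_r(x))/(2r)\ge\te(x)$ at every $x\in J_S$.

By item (i), $J_S$ is a countable union of rectifiable sets $J'$ of finite length. Each of them has density one at $\HH^1$-almost all of its points. Differentiating $\la$ with respect to $\HH^1\res J'$ we obtain $\la\ge\te\HH^1\res J'$, and the proof is complete.
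\end{proof}

\section{Approximation}

To prove item (iii) we first show that in a chart the mollified graphs are optimal. We use the notation of Sections 1 and 2.

\begin{prop}\label{propmoll}
Let $\la_\ep:=|\dv T(f_\ep)|\,dx$. For every $\chi\in C^\infty_c(\omega)$ with $0\le\chi\le1$,
\[
\limsup_{\ep\to0}\int\chi^2\,d\la_\ep\le\int\chi^2\,d\la_S .
\]
\end{prop}

\begin{proof}
Fix $\de>0$. By Section 2 there are disjoint compact sets $G_1,\dots,G_N\subset J_S\cap\supp\chi$ with the following properties. Each $G_i$ lies on the graph of a $C^1$ function with bounded derivative, in suitable orthonormal coordinates of the plane. At every $x\in G_i$ the conclusion of Proposition \ref{propblowup} holds, and $\ell_x$ is the tangent direction of this graph. Finally $G:=\bigcup_iG_i$ satisfies $|\mu|(J_S\cap\supp\chi\sm G)<\de$.

For $R\ge2$ set
\[
N_\ep:=\{\dist(\cdot,G)<2R\ep\},\qquad\chi_\ep:=\chi\,\min\Big\{1,\Big(\frac{\dist(\cdot,G)}{R\ep}-1\Big)_+\Big\} .
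\]
Then $\chi^2\le\chi_\ep^2+\chi^2\mathbf 1_{N_\ep}$, and for small $\ep$ the area of $N_\ep$ is at most $C_GR\ep$, where $C_G$ does not depend on $R$.

\emph{Away from $G$.} By \eqref{comm}, $\la_\ep\le\big(|\dv T(f)|*\rho_\ep+Ce_\ep\big)dx$. Since $\chi_\ep$ vanishes within distance $R\ep$ of $G$, we have
\[
\limsup_{\ep\to0}\int\chi_\ep^2\,\big(|\dv T(f)|*\rho_\ep\big)dx\le\int_{\omega\sm G}\chi^2\,d|\dv T(f)|\le\int_{\omega\sm J_S}\chi^2\,d\la_S+C\de .
\]
Next we apply \eqref{transl} to $\chi_\ep$. We have $\ep\|\nabla\chi_\ep\|_\infty\le1/R+o(1)$ and $\ep\int|\nabla\chi_\ep|^2\le2C_G/R+o(1)$. By Remark \ref{remzero} and dominated convergence, $\limsup_\ep\int\chi_\ep^2s_\ep\,d|\mu|\le2L\de$. Therefore
\begin{equation}\label{away}
\limsup_{\ep\to0}\int\chi_\ep^2\,d\la_\ep\le\int_{\omega\sm J_S}\chi^2\,d\la_S+C\de+\frac{C'}R,
\end{equation}
where $C$ is independent of $\de$ and $R$, and $C'$ is independent of $R$.

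\emph{Near $G$.} Fix $i$ and write $G_i=\{y(s):s\in E\}$, with $y(s)=(s,\gamma(s))$ and $E$ compact. The $2R\ep$-neighborhood of $G_i$ consists of points $y(s)+\ep te_2$ with $\dist(s,E)<2R\ep$ and $|t|\le2R(1+\|\gamma'\|_\infty)$. In the variables $(s,t)$ the density of $\la_\ep$ is
\[
\ep\,|\dv T(f_\ep)|\big(y(s)+\ep te_2\big)=\big|\dv T\big(\nabla(u_{y(s),\ep}*\rho)\big)\big|(te_2).
\]
This is bounded by a constant. For $s\in E$ it converges to $|\dv T(\nabla(v_{y(s)}*\rho))|(te_2)$.

The graph of $v_{y(s)}*\rho$ is a cylinder, with rulings parallel to the edge of the wedge, over a convex curve that turns by the angle $\te=\te(y(s))$. Its total mean curvature is $\te$ per unit length of the edge. So the integral of the limit density over $t\in\R$ is $\te$ times the length of the portion of the edge lying over a unit interval of the first coordinate. That length is $|\frac d{ds}(y(s),u(y(s)))|$. By dominated convergence and the area formula, summing over $i$,
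\begin{equation}\label{near}
\limsup_{\ep\to0}\int_{N_\ep}\chi^2\,d\la_\ep\le\int_G\chi^2\,d\la_S .
\end{equation}
We add \eqref{away} and \eqref{near}, and we let first $R\to\infty$ and then $\de\to0$.
\end{proof}

\noindent It remains to patch together the mollifications made in different charts. A rough estimate is enough, because the transitions can be placed where $\|\de V_S\|$ is small.

\begin{proof}[Proof of item (iii) of Theorem A]
Cover $S$ by finitely many open cylinders $U_i$. In each of them $S$ is the graph of a Lipschitz function $u^i$ in the direction of a unit vector $\mathbf e_i$ pointing outwards. Let $\pi_i$ be the projection along $\mathbf e_i$. Constants $c$, $C$, $C_1$ depend only on this atlas and on $\rho$.

Given $\de>0$, choose nonnegative functions $\chi_i\in C^\infty_c(U_i)$ with sum $1$ near $S$, which near $S$ take only the values $0$ and $1$ outside a closed set $Z$ with $\|\de V_S\|(Z)<\de$. For instance, cover $S$ by smaller cylinders $U_i'\Subset U_i$ with $\|\de V_S\|(\pa U_i')=0$, take cutoff functions $\phi_i$ equal to $1$ on $U_i'$ and supported very near its closure, and set $\chi_i=\phi_i\prod_{k<i}(1-\phi_k)$. Constants $C_\de$ may depend on this choice. In a neighborhood of $S$ we define
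\[
F_i(x):=x\cdot\mathbf e_i-u^i_\ep(\pi_ix),\qquad F:=\sum_i\chi_iF_i,\qquad\Si_\ep:=\{F=0\} .
\]
At a distance larger than $C\ep$ from $S$, all the $F_i$ are negative inside and positive outside. So we only consider points $x$ with $\dist(x,S)\le C\ep$, and the indices $i$ with $x\in\supp\chi_i$. At these points $|F_i|\le C\ep$.

Let $\mathbf n$ be the outer unit normal of $S$. The vector $\nabla F_i(x)$ is the integral of $\mathbf n$ over $S\cap B_{C_1\ep}(x)$ against a nonnegative weight, which is bounded by $C\ep^{-2}$ and has mass at least $1$. Since $\mathbf n\cdot\mathbf e_k\ge c$ in $U_k$, and $\nabla F=\sum_i\chi_i\nabla F_i+O(C_\de\ep)$, for small $\ep$ we have $\nabla F\cdot\mathbf e_k\ge c/2$ near $\supp\chi_k$. Thus $\Si_\ep$ is a smooth closed embedded surface, and near $\supp\chi_k$ it is a graph in the direction $\mathbf e_k$ with Lipschitz constant $C$.

Let $\bar{\mathbf n}$ be the mean of $\mathbf n$ on $S\cap B_{C_1\ep}(x)$ and put
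\[
a(x)^2:=\frac1{\ep^2}\int_{S\cap B_{C_1\ep}(x)}|\mathbf n-\bar{\mathbf n}|^2\,d\HH^2 .
\]
If $e^i$ denotes the quantity of Section 1 for $u^i$, then $a(x)^2\le C\ep\,e^i_{C_1\ep}(\pi_ix)$. By Corollary \ref{corprod}, $\int_{\Si_\ep}a^2=O(\ep)$. Moreover $|D^2F_i|\le Ca/\ep$, and the directions of $\nabla F$, of the $\nabla F_i$ and of $\bar{\mathbf n}$ differ by at most $Ca+C_\de\ep$. In particular the normals converge in $L^2$ in each chart, and $\Si_\ep\to V_S$ as varifolds.

Let $H_i(x)$ be the mean curvature of the graph of $u^i_\ep$ over the point $\pi_ix$. We take the trace of
\[
D^2F=\sum_i\big(\chi_iD^2F_i+\nabla\chi_i\otimes\nabla F_i+\nabla F_i\otimes\nabla\chi_i+F_iD^2\chi_i\big)
\]
on the tangent plane of $\Si_\ep$. In the first term we replace this plane by the plane orthogonal to $\nabla F_i$. For the middle terms we note that the tangential part of $\nabla F_i$ is at most $Ca+C_\de\ep$. We obtain
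\[
|H|\le C\sum_i\chi_i|H_i|+C\,\frac{a^2}\ep+C_\de(a+\ep)\qquad\text{on }\Si_\ep .
\]
The integral of the last term tends to zero. By Proposition \ref{propmoll} and Corollary \ref{corprod}, the measures $|H|\,\HH^2\res\Si_\ep$ are bounded, and each weak$^*$ limit $\la$ satisfies $\la\le C\|\de V_S\|$. Outside $Z$ the surface $\Si_\ep$ coincides locally with one of the mollified graphs, so there $\la\le\la_S$ by Proposition \ref{propmoll}. Hence
\[
\limsup_{\ep\to0}\MM(\Si_\ep)\le\la_S(\R^3)+C\de .
\]
A diagonal sequence with $\de\to0$, together with item (ii), proves item (iii). The formula for $\overline\MM(S)$ follows from the three items, and the case of infinite first variation follows from \eqref{trivial}.
\end{proof}

\section{Wedges with multiplicity}

\begin{proof}[Proof of Theorem B]
Rounding the edge and shrinking the rounded region shows that $c_1(\te)\le\te$. Lemma \ref{lemwedge} with $\ell\to\infty$ gives the opposite inequality. The bound $c_q(\te)\ge2q\sin(\te/2)$ is the semicontinuity of the first variation.

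For the upper bound we first build a network of curves in the $(x_2,x_3)$-plane. Put $\al=\te/2$, fix an integer $m\ge1$, and choose distinct angles $\beta_1,\dots,\beta_m\in(0,\pi/2)$ with
\begin{equation}\label{balance}
\sum_{i=1}^m\sin\beta_i=\sin\al .
\end{equation}
The vertices are the points $P_k=(k,0)$, for $k=1,\dots,q$. The curves are the following.
\begin{itemize}
\item From each $P_k$ start two half-lines, with directions $(\pm\cos\al,-\sin\al)$.
\item For each $i$ and each $k<q$, a concave arc leaves $P_k$ with direction $(\cos\beta_i,\sin\beta_i)$ and reaches $P_{k+1}$ with direction $(\cos\beta_i,-\sin\beta_i)$. Its total curvature is $2\beta_i$.
\item For each $i$, an arc with the same initial and final directions goes from $P_q$ to $P_1$, always turning clockwise, by a total angle $2\pi+2\beta_i$.
\end{itemize}
All arcs are smooth, and straight near their endpoints. Crossings other than the vertices are ignored, since we construct an immersion. The total curvature of the network is
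\[
\kappa=2q\sum_{i=1}^m\beta_i+2\pi m .
\]
By \eqref{balance}, the $2m+2$ unit tangents issuing from each vertex are distinct and have sum zero.

Take the product of the network with the $x_1$-axis. Let $d>0$ be so small that each curve is straight for a length $3d$ from its endpoints. Around each line $\R\times\{P_k\}$ we replace the $2m+2$ incident strips by the saddle tower of Theorem \ref{thmtower}, scaled to have period $\tau$. At distances between $d$ and $2d$ from the line, the ends of the tower are graphs over the strips, and their $C^2$ norms tend to zero with $\tau$. We join them to the strips with a fixed cutoff function. The result is a smooth properly immersed surface, periodic in $x_1$. Its total mean curvature per unit length tends to $\kappa$ as $\tau\to0$, because the towers are minimal.

Outside a cylinder around the $x_1$-axis this surface consists of $q$ translates of each face of $W_\te$. Inside the cylinder it has finite area per unit length. Hence its dilations by factors tending to zero form a smooth approximation of $W_\te$ with multiplicity $q$, and the measures $\la_j$ converge to the total mean curvature per unit length times the length measure on the edge. So $c_q(\te)\le\kappa$.

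Letting all the $\beta_i$ tend to $\arcsin(m^{-1}\sin\al)$, and using $\arcsin t\le t+t^3$ on $[0,1]$, we get
\[
c_q(\te)\le2q\sin\al+\frac{2q}{m^2}+2\pi m .
\]
With $m=\lceil q^{1/3}\rceil$ the last two terms add up to at most $(2+4\pi)q^{1/3}\le15q^{1/3}$.
\end{proof}

\begin{remark}
Theorem B shows that the angle $\te$ in item (ii) of Theorem A cannot be multiplied by the number of sheets when the limit has higher multiplicity. We do not know the exact value of $c_q(\te)$ for $q\ge2$. Our proof of Theorem A is specific to surfaces, since both Lemma \ref{lemrigid} and Theorem \ref{thmmiura} are two-dimensional.
\end{remark}

\appendix
\section{Appendix}

We state here the results quoted in the text, and we prove the elementary rounding lemma used in Section 3. In the first statement the normalization of $H$ is ours. The value of the constant in front of the length plays no role in this paper.

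\begin{thm}[Miura \cite{Mi}; Topping \cite{To} for closed embedded surfaces]\label{thmmiura}
Let $X:\Si\to\R^3$ be a smooth immersion of a compact connected surface with possibly empty boundary. Then
\[
2\pi\diam X(\Si)\le\int_\Si|H|\,d\sigma+\pi\operatorname{length}(\pa\Si).
\]
\end{thm}

\begin{lemma}[Rounding]\label{lemround}
Let $D$ be a compact surface with corners, smoothly immersed in $\{x_3\ge0\}$. Suppose that $\pa D=\Gamma\cup\Gamma'$, where $\Gamma=D\cap\{x_3=0\}$ and $\Gamma'$ are smooth curves meeting only at the corners, and that $D$ and $\Gamma'$ are transverse to $\{x_3=0\}$. Let $\al=\arccos|\nabla^Dx_3|$. Then the union of $D$ and its mirror image is a uniform limit of smooth immersions $\widetilde D_\tau$ of the double of $D$ along $\Gamma$, such that
\[
\MM(\widetilde D_\tau)\to2\MM(D)+2\int_\Gamma\al\,ds,\qquad\operatorname{length}(\pa\widetilde D_\tau)\to2\operatorname{length}(\Gamma').
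\]
\end{lemma}

\begin{proof}
Near $\Gamma$ take a vector field on $D$ that is tangent to $\Gamma'$ and along which $x_3$ grows with unit speed. Its flow parametrizes a collar of $\Gamma$ as $\gamma(s,t)+te_3$, where $s\in\Gamma$, $0\le t<t_0$, the map $\gamma$ is horizontal and $\pa_s\gamma\ne0$. The doubled collar is $\gamma(s,|t|)+te_3$.

Let $\xi$ be a smooth even convex function equal to $|t|$ for $|t|\ge1$, and replace $|t|$ by $\tau\xi(t/\tau)$. This gives a smooth immersion, and the convergence of the boundary lengths is clear. On $\{|t|<\tau\}$ we have $|H|\le C/\tau$. After a dilation by $1/\tau$ at a point $s\in\Gamma$, the surface converges smoothly to the cylinder with rulings $\pa_s\gamma(s,0)$ over the convex curve $t\mapsto\xi(t)\,\pa_t\gamma(s,0)+te_3$. The orthogonal section of this cylinder turns by $2\al(s)$. We conclude by dominated convergence.
\end{proof}

\begin{thm}[Stoilow factorization, {\cite[Chapter 5]{AIM}}]\label{thmstoilow}
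Let $\kappa\in L^\infty(\C)$ with $\|\kappa\|_\infty<1$. There is a quasiconformal homeomorphism $\phi$ of $\C$ such that every $W^{1,2}_{loc}(\C)$ solution of $\pa_{\bar z}\Psi=\kappa\,\pa_z\Psi$ has the form $h\circ\phi$ with $h$ entire. Both $\phi$ and $\phi^{-1}$ preserve null sets, and $D\phi$ is invertible almost everywhere.
\end{thm}

\begin{thm}[{\cite[Theorems 2.56 and 2.83]{AFP}}]\label{thmrect}
Let $\nu$ be a nonnegative Radon measure in the plane.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\limsup_{r\to0}\nu(B_r(x))/(2r)\ge t$ on a Borel set $E$, then $\nu(E)\ge t\,\HH^1(E)$.
\item Suppose that for $\nu$-almost every $x$ the measures $r^{-1}\nu(x+r\,\cdot)$ converge, as $r\to0$, to $\vartheta(x)\HH^1\res\ell_x$, where $\ell_x$ is a line through the origin and $0<\vartheta(x)<\infty$. Then $\nu=\vartheta\HH^1\res E$ for a countably $\HH^1$-rectifiable set $E$.
\end{enumerate}
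\end{thm}

\begin{thm}[Saddle towers, \cite{Ka}; see also \cite{PT}]\label{thmtower}
Let $k\ge2$ and let $d_1,\dots,d_{2k}$ be distinct unit vectors orthogonal to $e_1$, with sum zero. There is a properly embedded minimal surface, periodic in the direction $e_1$, which outside a cylinder around the $x_1$-axis consists of $2k$ graphs over the half-planes $\{se_1+td_i:\ t>t_0\}$. As $t\to\infty$ the graph functions converge exponentially to constants, together with their derivatives.
\end{thm}

\end{document}
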